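\documentclass[11pt, oneside]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Short Proof for the Problem of Searching on a Bounded Line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A searcher must find a target on a line, knowing only that its distance from
the origin lies in a given interval. Bose, De Carufel and Durocher determined
the exact optimal competitive ratio for this problem and the unique strategy
that attains it. We give a short, self-contained proof of their theorem. It
rests on one observation, proved by a one-line induction: if the record
distances of a strategy are divided by the distances of the greedy strategy
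with the same competitive ratio, then the quotients never increase. This yields
optimality, the number of iterations and uniqueness together, with no reduction
to monotone strategies and no exchange argument. The approximation algorithm,
the bounds on the competitive ratio and the maximal reach each follow in a few
lines.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A searcher starts at the origin of a line and looks for a stationary target.
The side of the target is unknown, and its distance $D$ is only known to satisfy
$0<\lambda\le D\le\Lambda$. Write $\rho=\Lambda/\lambda$. A \emph{strategy} is
a sequence $f(0),f(1),\ldots$ of positive numbers. In iteration $i$, the
searcher walks out to distance $f(i)$ and back, to the right if $i$ is even and
to the left if $i$ is odd. The strategy is \emph{monotone} if the sequence is
non-decreasing. Its \emph{competitive ratio} $CR(f)$ is the supremum, over all
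allowed targets, of the length walked until the target is found divided by $D$.
It is infinite if some target is never found. The search is over once both
$-\Lambda$ and $\Lambda$ have been visited, so we call two strategies
\emph{equivalent} if their paths coincide up to that moment.

Without an upper bound on $D$, the best competitive ratio is
$9$~\cite{BCR,BN}. Hipke et al.~\cite{HIKL} and Jaillet and Stafford~\cite{JS}
approached the bounded case through the \emph{maximal reach problem}, which asks
how large $\Lambda$ can be for a prescribed competitive ratio. They studied the
\emph{greedy} strategy, which goes as far in each iteration as the prescribed
ratio permits, and whose distances obey a linear recurrence. L\'opez-Ortiz and
Schuierer~\cite{LS} treated the reach problem on $m$ rays.

Bose, De Carufel and Durocher~\cite{BDD} described the optimal strategy directly
in terms of $\rho$. Their proof starts from the existence of a monotone optimal
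strategy~\cite{LS}. For each number of iterations, it equates the ratios at all
critical targets and obtains a polynomial equation. The relevant root is
selected by a factorization of generalized Fibonacci polynomials~\cite{HL} and
a sign analysis in six cases. The resulting candidate is then compared with the
candidates having fewer iterations and with those having more. Later work on
related problems also begins by establishing the structure of an optimum. Bose
and De Carufel~\cite{BD} transform strategies into periodic and monotone ones,
and Angelopoulos and Voss~\cite{AV} determine which constraints are tight at the
optimum of a linear program. Can we skip this stage, and compare an arbitrary
strategy with the greedy one directly?

\subsection{Overview of Results}

We can. Theorem~\ref{thm:main} below is the main result of~\cite{BDD} (their
Theorems~1 and~4 and Corollary~6; see also Remark~\ref{rem:fixed}). We prove
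uniqueness among all strategies, whereas their Corollary~6 is stated for
monotone ones. The proof uses a telescoping sum, the addition formula for the
sine and the comparison in Lemma~\ref{lem:comparison}. The lemma says that the
successive record distances of a strategy cannot grow by larger factors than the
terms of the greedy sequence. Hence, a strategy must be finished by the time the
greedy sequence peaks, and if it ever falls behind that sequence, then it never
catches up. No result from the search literature is used.

Several ingredients are not new. The greedy strategy goes back
to~\cite{HIKL,JS}, and Angelopoulos, D\"urr and Jin~\cite{ADJ} compare it with
other strategies of ratio $9$. The polynomials $p_i$ and the numbers $\alpha_n$
of Section~\ref{sec:line} are those of~\cite{BDD}. Their trigonometric form is
the classical formula for Chebyshev polynomials of the second kind. Showing that
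a quotient of two sequences is monotone is the usual device in Sturm comparison
arguments. A close relative is the folklore lower bound of $4$ for online
bidding, which follows the quotients of consecutive partial sums (see Chrobak et
al.~\cite{CKNY}). Our contribution is the derivation of the entire exact theorem
from one such comparison.

In Section~\ref{sec:line}, we prove the theorem, and then deduce the correctness
of Algorithm~\ref{alg} (the algorithm of~\cite{BDD}, with minor changes) and the
bounds on the optimal ratio. One of these bounds needs a small correction to its
statement in~\cite{BDD} (see Remark~\ref{rem:ceiling}). Section~\ref{sec:reach}
gives the maximal reach. We do not revisit the partial results of~\cite{BDD} on
$m$ rays.

\begin{algorithm}
\caption{Searching on a Bounded Line}
\label{alg}
\begin{algorithmic}[1]
\REQUIRE Bounds $0<\lambda\le\Lambda$ and a tolerance $\varepsilon>0$.
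\ENSURE A strategy whose competitive ratio is within $\varepsilon$ of the optimum.
\STATE $\rho=\Lambda/\lambda$; $n=\lfloor\log_2\rho\rfloor$
\STATE Decrease $n$ by $1$ if $\rho<\left(2\cos\frac{\pi}{n+3}\right)^{n+1}$.
\IF{$\rho\le 32\cos^5(\pi/7)$}
  \STATE Let $x$ be the largest real solution of $p_{\min\{n,3\}}(x)=\rho$.
\ELSIF{$n\ge 7\varepsilon^{-1/3}-4$}
  \STATE $x=\alpha_{n+2}$
\ELSE
  \STATE Enclose the solution of $p_n=\rho$ in a subinterval of
  $[\alpha_{n+1},\alpha_{n+2}]$ of length at most $\varepsilon/2$, and let $x$
  be its right endpoint.
\ENDIF
\RETURN $p_0(x)\lambda,\ldots,p_{n-1}(x)\lambda,\Lambda,\Lambda$
\end{algorithmic}
\end{algorithm}

\section{Searching on a Bounded Line}
\label{sec:line}

By scaling, assume that $\lambda=1$, so that $1\le D\le\rho$. Suppose that we
aim for the ratio $2x+1$ with increasing distances $b_0,b_1,\ldots$. The target
at $-1$ requires $b_0\le x$. A target just beyond the first turning point
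requires $b_0+b_1\le xb_0$, the next one requires $b_0+b_1+b_2\le xb_1$, and so
on. Taking equality each time leads to the polynomials
\begin{equation}
\label{eq:def}
p_{-2}(x)=0,\qquad p_{-1}(x)=1,\qquad
p_i(x)=x\bigl(p_{i-1}(x)-p_{i-2}(x)\bigr)\quad(i\ge0).
\end{equation}
Thus $p_0(x)=x$, $p_1(x)=x(x-1)$, and $p_i$ is monic of degree $i+1$. For
$n\in\mathbb{N}=\{0,1,\ldots\}$, let
\[
\alpha_n=4\cos^2\frac{\pi}{n+2},\qquad
\rho_n=\left(2\cos\frac{\pi}{n+3}\right)^{n+1}.
\]

\begin{theorem}
\label{thm:main}
Let $\rho\ge1$.
\begin{enumerate}
\item\label{it:n}
Exactly one $n\in\mathbb{N}$ satisfies
$p_n(\alpha_{n+1})\le\rho<p_n(\alpha_{n+2})$. For this $n$, we have
$2^n\le\rho<2^{n+2}$, that is,
$n\in\{\lfloor\log_2\rho\rfloor-1,\lfloor\log_2\rho\rfloor\}$.

\item\label{it:root}
The polynomial $p_n$ is strictly increasing on $(\alpha_n,\infty)$. It takes the
value $\rho$ at a unique point $a_0$ of this interval, and
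$\alpha_{n+1}\le a_0<\alpha_{n+2}$.

\item\label{it:upper}
The strategy
\[
f_{opt}(i)=\begin{cases}p_i(a_0)&\text{if $0\le i<n$,}\\
\rho&\text{if $i\ge n$}\end{cases}
\]
is monotone, and $CR(f_{opt})=2a_0+1$.

\item\label{it:unique}
Every strategy $f$ with $CR(f)\le 2a_0+1$ is equivalent to $f_{opt}$. Hence,
$f_{opt}$ is optimal, and it is the only optimal strategy up to equivalence.
\end{enumerate}
\end{theorem}

The proof relies on a few formulas and on the comparison lemma.

\begin{proposition}
\label{prop:formulas}
For all $n\in\mathbb{N}$ and $0<\theta<\pi/2$,
\begin{gather}
p_0(x)+\cdots+p_n(x)=x\,p_{n-1}(x),\label{eq:sum}\\
p_n(4\cos^2\theta)=(2\cos\theta)^{n+1}\,
   \frac{\sin((n+2)\theta)}{\sin\theta},\label{eq:sine}\\
p_n(\alpha_{n+1})=\rho_n,\qquad p_n(\alpha_{n+2})=\rho_{n+1},\label{eq:ends}\\
2^n\le\rho_n<2^{n+1}.\label{eq:size}
\end{gather}
\end{proposition}

\begin{proof}
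Summing~\eqref{eq:def} over $0\le i\le n$ gives~\eqref{eq:sum}.
Formula~\eqref{eq:sine} holds for $n=-1$ and $n=0$. Its right-hand side obeys
the recurrence~\eqref{eq:def}, because
$\sin((n+2)\theta)=2\cos\theta\sin((n+1)\theta)-\sin(n\theta)$. The quotient of
sines equals $1$ at $\theta=\pi/(n+3)$ and $2\cos\theta$ at $\theta=\pi/(n+4)$,
which gives~\eqref{eq:ends}.

The upper bound in~\eqref{eq:size} is immediate. The lower bound holds for
$n\le4$, where the values of $\rho_n$ are $1$, $2$, $2+\sqrt5$, $9$ and
$18.99\ldots$. For $n\ge5$, we have $(n+3)^2\ge10(n+1)$, so
$\cos t\ge1-t^2/2$ and Bernoulli's inequality give
\[
\cos^{n+1}\frac{\pi}{n+3}\ \ge\ 1-\frac{\pi^2(n+1)}{2(n+3)^2}\ \ge\ \frac12.
\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:comparison}
Let $b_{-1}=1$, and let $b_0,\ldots,b_N$ and $x$ be positive numbers such that
\begin{equation}
\label{eq:constraints}
b_0+\cdots+b_j\le x\,b_{j-1}\qquad(0\le j\le N).
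\end{equation}
Then $p_0(x),\ldots,p_N(x)$ are positive and
\[
1\ \ge\ \frac{b_0}{p_0(x)}\ \ge\ \frac{b_1}{p_1(x)}\ \ge\ \cdots\ \ge\
\frac{b_N}{p_N(x)}.
\]
\end{lemma}

\begin{proof}
The chain starts with $1=b_{-1}/p_{-1}(x)$. Let $0\le j\le N$, assume both
claims up to index $j-1$, and put $q=b_{j-1}/p_{j-1}(x)>0$. Then
$b_i\ge q\,p_i(x)$ for all $0\le i<j$. By~\eqref{eq:constraints}
and~\eqref{eq:sum},
\[
0<b_j\ \le\ x\,b_{j-1}-\sum_{i=0}^{j-1}b_i
\ \le\ q\Bigl(x\,p_{j-1}(x)-\sum_{i=0}^{j-1}p_i(x)\Bigr)\ =\ q\,p_j(x).
\]
This proves both claims for index $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]\
\begin{enumerate}
\item By~\eqref{eq:ends}, the condition reads $\rho_n\le\rho<\rho_{n+1}$.
By~\eqref{eq:size}, the numbers $\rho_n$ increase strictly from $\rho_0=1$ to
infinity, and $[\rho_n,\rho_{n+1})\subseteq[2^n,2^{n+2})$.

\item If $p_0(x),\ldots,p_n(x)$ are positive, then by~\eqref{eq:sum} they
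satisfy~\eqref{eq:constraints} with any $x'>x$ in place of $x$. By
Lemma~\ref{lem:comparison}, $p_0(x'),\ldots,p_n(x')$ are then positive too, and
$p_n(x)/p_n(x')\le x/x'<1$. Positivity holds for $\alpha_n<x<4$
by~\eqref{eq:sine}, hence for all $x>\alpha_n$. So $p_n$ is strictly increasing
on $(\alpha_n,\infty)$. The intermediate value theorem provides $a_0$ in
$[\alpha_{n+1},\alpha_{n+2})$.

\item Put $a_i=p_i(a_0)$ for all $i\ge-1$, and write $a_0=4\cos^2\theta$ with
$\frac{\pi}{n+4}<\theta\le\frac{\pi}{n+3}$. By~\eqref{eq:def}
and~\eqref{eq:sine}, the difference $a_i-a_{i-1}=a_{i+1}/a_0$ has the sign of
$\sin((i+3)\theta)$. This is non-negative for $0\le i\le n$ and negative for
$i=n+1$. Therefore,
\begin{equation}
\label{eq:peak}
1=a_{-1}\le a_0\le\cdots\le a_n=\rho\qquad\text{and}\qquad a_{n+1}<a_n.
\end{equation}
In particular, $f_{opt}$ is monotone. Given $D\in[1,\rho]$, let $j\ge0$ be the
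first index with $a_j\ge D$. A target at distance $D$ is found in iteration $j$
or $j+1$, after a walk of length at most
\[
2(a_0+\cdots+a_j)+D=2a_0a_{j-1}+D\le(2a_0+1)D.
\]
The target at $-1$ attains this bound.

\item Let $CR(f)\le2a_0+1$. We list the records of $f$. Let $i_0$ be the first
index with $f(i_0)\ge1$. As long as $f(i_j)<\rho$, let $i_{j+1}$ be the first
index with $f(i_{j+1})>f(i_j)$. Since $f$ reaches distance $\rho$, the list is
finite, and the values $b_j=f(i_j)$ satisfy $b_0<\cdots<b_N$ and $b_N\ge\rho$.
Put $b_{-1}=1$.

Place the target on the side opposite to iteration $i_j$, at distance $D=1$ if
$j=0$ and at any distance $D\in(b_{j-1},\rho]$ otherwise. Iterations
$0,\ldots,i_j$ all miss it, so $2\sum_{i\le i_j}f(i)+D\le(2a_0+1)D$. Taking the
infimum over $D$, we obtain
\begin{equation}
\label{eq:records}
b_0+\cdots+b_j\ \le\ \sum_{i=0}^{i_j}f(i)\ \le\ a_0b_{j-1}
\qquad(0\le j\le N).
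\end{equation}
By Lemma~\ref{lem:comparison}, $a_0,\ldots,a_N$ are positive and
$1\ge b_0/a_0\ge\cdots\ge b_N/a_N$. If $N>n$, then
$b_{n+1}/b_n\le a_{n+1}/a_n<1$ by~\eqref{eq:peak}, although records increase.
Hence $N\le n$, and
\[
\rho\le b_N\le a_N\le\rho.
\]
The last quotient is thus $1$, and so $b_j=a_j$ for all $j\le N$.
By~\eqref{eq:sum}, equality holds throughout~\eqref{eq:records}, so every
iteration up to $i_N$ is a record. Consequently, $f(j)=a_j=f_{opt}(j)$ for
$0\le j\le N$, and $f(N)=\rho$.

It remains to check that $y=f(N+1)$ is at least $\rho$, which is automatic if
$f$ is monotone. Suppose that $y<\rho$, and let $S=a_0+\cdots+a_N$. When
iteration $N+2$ ends, some allowed targets on the side of iteration $N+1$ are
still unvisited, and the infimum of their distances is $\max\{a_{N-1},y\}$. As
above, this gives
\[
S+y<S+y+f(N+2)\le a_0\max\{a_{N-1},y\}.
\]
However, \eqref{eq:sum} and~\eqref{eq:peak} give both $S=a_0a_{N-1}$ and
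$S=a_0\rho-a_{N+1}\ge(a_0-1)\rho\ge(a_0-1)y$. This is a contradiction.
\qedhere
\end{enumerate}
\end{proof}

The main theorem is now proved, and the rest of the paper collects
consequences.

\begin{remark}
\label{rem:fixed}
Theorem~1 of~\cite{BDD} also describes a candidate for each non-optimal number
$k$ of cuts. The lemma covers these as well. The argument for
item~\ref{it:root} shows that $p_k$ increases from $0$ to $\infty$ on
$[\alpha_k,\infty)$, so it equals $\rho$ at a unique $x_k>\alpha_k$. The positive
numbers $p_0(x_k),\ldots,p_k(x_k)$ satisfy~\eqref{eq:constraints} with equality
for $x=x_k$. Conversely, suppose that positive numbers $b_0,\ldots,b_k=\rho$
satisfy~\eqref{eq:constraints} for some $x$. Then $p_0(x),\ldots,p_k(x)$ are
positive, which forces $x>\alpha_k$. Indeed, if $x=4\cos^2\theta$ with
$\frac{\pi}{k+2}\le\theta<\frac{\pi}{2}$, then the first $i$ with
$(i+2)\theta\ge\pi$ has $i\le k$ and $p_i(x)\le0$. The lemma also gives
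$\rho\le p_k(x)$. Hence $x\ge x_k$, with equality only if $b_i=p_i(x_k)$ for all
$i$.
\end{remark}

We turn to the computation of $f_{opt}$. As in~\cite{BDD}, we work on a real RAM
with roots, logarithms, exponentials and trigonometric functions.

\begin{theorem}
\label{thm:algorithm}
Let $n$ and $a_0$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item For $a_0\le x\le\alpha_{n+2}$, let $f_x(i)=p_i(x)$ if $i<n$ and
$f_x(i)=\rho$ otherwise. Then
\[
0\le CR(f_x)-CR(f_{opt})\le2(x-a_0)\le2(\alpha_{n+2}-\alpha_{n+1})
\le7^3(n+4)^{-3}.
\]
\item If $\rho\le32\cos^5(\pi/7)$, then Algorithm~\ref{alg} returns $f_{opt}$ in
$O(1)$ time. Otherwise, it returns a strategy of ratio at most
$CR(f_{opt})+\varepsilon$. This takes $O(\log\rho)$ time, plus one root search
for an increasing polynomial on $[\alpha_{n+1},\alpha_{n+2}]$ if
$n<7\varepsilon^{-1/3}-4$.
\end{enumerate}
\end{theorem}

\begin{proof}\
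\begin{enumerate}
\item The sign computation that led to~\eqref{eq:peak} gives
$1\le p_0(x)\le\cdots\le p_n(x)$, and $p_n(x)\ge\rho$ since $x\ge a_0$. If
$j\ge0$ is the first index with $p_j(x)\ge D$, then $j\le n$, and iterations $j$
and $j+1$ both reach distance $D$. By~\eqref{eq:sum}, the searcher walks at most
$2xp_{j-1}(x)+D\le(2x+1)D$. Thus $CR(f_x)\le2x+1$, and only the last inequality
remains. With $u=\frac{\pi}{n+3}$ and $v=\frac{\pi}{n+4}$, we have
$u\le\frac43v$ and $u-v=uv/\pi$. Hence,
\[
2(\alpha_{n+2}-\alpha_{n+1})=8\sin(u+v)\sin(u-v)
\le8\cdot\frac{7v}{3}\cdot\frac{4v^2}{3\pi}
=\frac{224\pi^2}{9(n+4)^3}<\frac{7^3}{(n+4)^3}.
\]

\item The first two lines of the algorithm find $n$, by
Theorem~\ref{thm:main}-\ref{it:n} and~\eqref{eq:ends}. If
$\rho<\rho_4=32\cos^5(\pi/7)$, then $n\le3$. If $\rho=\rho_4$, then
$a_0=\alpha_5$ is also the largest real solution of $p_3(x)=\rho$. In both cases,
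$a_0$ is obtained by radicals from an equation of degree at most $4$. In the two
other branches, the first item bounds the error by $\varepsilon$. Given $x$, the
recurrence~\eqref{eq:def} produces each distance in constant time. \qedhere
\end{enumerate}
\end{proof}

Finally, we express the optimal ratio in terms of $\rho$ and let the upper bound
disappear.

\begin{theorem}\
\label{thm:ratio}
\begin{enumerate}
\item If $1\le\rho<2$, then $CR(f_{opt})=2\rho+1$. For every $\rho\ge1$,
\[
8\cos^2\!\left(\frac{\pi}{\lfloor\log_2\rho\rfloor+2}\right)+1
\ \le\ CR(f_{opt})\ <\
8\cos^2\!\left(\frac{\pi}{\lfloor\log_2\rho\rfloor+4}\right)+1.
\]
\item As $\rho\to\infty$, each $f_{opt}(i)$ tends to $f_\infty(i)=(2i+4)2^i$.
When $D$ has no upper bound, $f_\infty$ has competitive ratio $9$, and no
strategy does better.
\end{enumerate}
\end{theorem}

\begin{proof}\
\begin{enumerate}
\item If $\rho<2=\rho_1$, then $n=0$ and $a_0=\rho$. In general, with
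$\ell=\lfloor\log_2\rho\rfloor$, Theorem~\ref{thm:main} gives
$\alpha_\ell\le\alpha_{n+1}\le a_0<\alpha_{n+2}\le\alpha_{\ell+2}$.

\item We have $n\to\infty$ and $a_0\to4$, so $f_{opt}(i)\to p_i(4)$. Letting
$\theta\to0$ in~\eqref{eq:sine} gives $p_i(4)=(i+2)2^{i+1}$. This sequence is
increasing and unbounded, so the cost computation in the proof of
Theorem~\ref{thm:main}-\ref{it:upper} gives the ratio $2\cdot4+1$. A strategy
for the unbounded problem is also a strategy for every $\rho$, so its ratio is
at least $9$ by the first item. \qedhere
\end{enumerate}
\end{proof}

\begin{remark}
\label{rem:ceiling}
In the arXiv version of~\cite{BDD}, the lower bound of Theorem~8 is stated with
the denominator $\lceil\log_2\rho\rceil+2$, while its proof arrives at
$\lceil\log_2\rho\rceil+1$. For $\rho>1$, Theorem~\ref{thm:ratio} implies the
latter form. The former does not hold. For $\rho=4.16$, we have $n=1$ and
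$a_0=2.6$, so $CR(f_{opt})=6.2<4+\sqrt5=8\cos^2(\pi/5)+1$.
\end{remark}

\section{Maximal Reach Problem}
\label{sec:reach}

By Theorem~\ref{thm:main} and~\eqref{eq:ends}, the map $\rho\mapsto a_0$ sends
each interval $[\rho_n,\rho_{n+1})$ increasingly onto
$[\alpha_{n+1},\alpha_{n+2})$, where its inverse is $p_n$. It is therefore an
increasing bijection from $[1,\infty)$ to $[1,4)$. Given $3\le R<9$, the ratio
$R$ can be achieved exactly when $a_0\le x$, where $x=(R-1)/2$. Solving
$\alpha_{n+1}\le x<\alpha_{n+2}$ for $n$, we recover the formula of~\cite{BDD}
for the maximal reach:
\[
\Lambda=p_n(x)\,\lambda,\qquad\text{where}\quad
n=\left\lfloor\frac{\pi}{\arccos(\sqrt{x}/2)}\right\rfloor-3.
\]
By~\eqref{eq:sine}, it can be evaluated in constant time.

\section{Conclusion}

The exact solution of the search problem on a bounded line comes down to two
facts: the greedy sequence rises to a peak and then falls, and no sequence
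meeting the same constraints grows by a larger factor at any step. The second
fact holds for sequences of every length, so the number of iterations never has
to be optimized separately.

On $m>2$ rays, the constraints take the form $b_0+\cdots+b_{j+m-1}\le x\,b_j$.
The induction of Lemma~\ref{lem:comparison} would then need lower bounds on
$b_{j+1},\ldots,b_{j+m-2}$ in terms of $b_j$, and non-increasing quotients give
upper bounds instead. Our argument therefore does not settle the conjecture on
$m$ rays made in~\cite{BDD}.

\end{document}
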